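\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{#1} {\itshape #2}\par\medskip}

\begin{document}

\title{Self gravitating cosmic strings through a\\ Schwarzschild-de Sitter black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Einstein-Abelian Higgs equations with $\Lambda>0$ have smooth static solutions in which a Nielsen-Olesen string pierces both the black hole horizon and the cosmological horizon. No thin string or linearized approximation is made. The solutions exist for every non-extremal black hole mass, every winding number $N$ and every ratio of the Higgs and vector masses, provided $\lambda\eta^2\ge 2N(N+1)\Lambda$ and $G\eta^2$ is below a bound which does not depend on the width of the string. The width can therefore be sent to zero at fixed gravitational coupling. The limit is exactly the Schwarzschild-de Sitter metric with a wedge removed, and its angle deficit equals that of the free string with $\Lambda=0$.
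\end{abstract}

\section{Introduction}

The subject of this paper is a vortex line of the Abelian Higgs model~\cite{NO} which passes through a black hole and acts back on the geometry. For $\Lambda=0$ a free string of mass $\mu$ per unit length is surrounded by a cone, with deficit $8\pi G\mu$ in the leading order~\cite{Garfinkle}. Aryal, Ford and Vilenkin~\cite{AFV} modelled a string through a black hole by cutting a wedge from the Schwarzschild metric. Ach\'ucarro, Gregory and Kuijken~\cite{AGK} gave analytical and numerical evidence that a vortex smooths out this cone, treating the back reaction of a thin string to first order. Similar approximations have been applied to anti-de Sitter and rotating black holes~\cite{DGM,GKW}. The existence theorems for self gravitating vortices which we know of, such as those of~\cite{Yang}, assume translation symmetry along the string and contain no black hole.

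With $\Lambda>0$ the string must cross a second horizon. Vortices in de Sitter space were studied in~\cite{GM,BH}. Bhattacharya and Lahiri~\cite{BL1,BL2} showed that a thin non gravitating string in the Schwarzschild-de Sitter space-time obeys the flat space equations in the leading order. For a self gravitating string they replaced the core by false vacuum of radius $R_0$, and proposed~\cite{BL2} a conical exterior in which $g_{\phi\phi}$ is multiplied by $\delta^2$, with $\delta=1-4G\mu-\Lambda R_0^2/2$. These works leave open whether the coupled equations have such a solution, and whether the conical metric is a limit of solutions. The latter is not automatic, because line sources in general relativity need not have well defined limits~\cite{GT}.

We answer both questions. We construct smooth solutions for all $G\eta^2$ below a bound \emph{independent of the width}, show that they tend to the conical metric as the width shrinks, and find $\delta$ exactly. The full statement is the Theorem which ends Sec.~\ref{s5}. To our knowledge this is the first existence proof for a black hole pierced by a self gravitating Abelian Higgs string, for any value of $\Lambda$.

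The main difficulty is the uniformity. A source of width $\ep$ generally produces a potential of size $G\eta^2\ln(1/\ep)$. In Sec.~\ref{s4} we exclude this logarithm by showing that the core is nearly boost invariant. Several of our tools come from elsewhere. The Cauchy-Riemann form of the constraints is due to Wiseman~\cite{Wiseman}. The absence of static vacuum perturbations of the background is known~\cite{Kodama,recent}, and we derive the version needed in our gauge. The radial nondegeneracy of the flat vortex is found in~\cite{GS}. We need it with dependence along the string, and obtain this by the sliding method~\cite{BN}. Standard maximum principles and $L^p$ and Schauder estimates~\cite{GTr} are used freely.

\section{Free cosmic string and its rigidity}\label{s2}

The matter Lagrangian is $-|(\nabla+ieA)\Phi|^2-\frac14F_{ab}F^{ab}-\frac\lambda4(|\Phi|^2-\eta^2)^2$. For winding number $N\ge1$ we put
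\[
\Phi=\eta Xe^{iN\phi},\quad A=\frac{P-N}{e}\,d\phi,\qquad
\ep=\frac1{\sqrt\lambda\,\eta},\quad \beta=\frac{\lambda}{2e^2},\quad k=8\pi G\eta^2 .
\]
Thus $\ep$ is the width of the string and $k$ is its gravitational coupling.

We first take flat space, with lengths in units of $\ep$. Let $y>0$ be the distance from the string. We let the fields depend also on $x\in\mathbb R^p$, $p=1,2$. (The case $p=2$ will arise at a horizon.) With $\Delta_\pm=\Delta_x+\partial_y^2\pm y^{-1}\partial_y$ the equations are
\begin{equation}\label{flat}
\Delta_+X=X\Big(\frac{P^2}{y^2}+\frac{X^2-1}2\Big),\qquad \beta\Delta_-P=X^2P .
\end{equation}
We consider solutions for which, with some constant $C$,
\begin{equation}\label{class}
0\le X\le1,\quad 0\le P\le N,\quad X+N-P\le Cy,\quad 1-X+P\le Ce^{-y/C}.
\end{equation}
The strong maximum principle gives $0<X<1$ and $0<P<N$. Translates of a solution in $x$ have subsequences converging to solutions obeying (\ref{class}). Below, a supremum which is not attained is treated by translating and passing to such a limit.

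Let $(X,P)$ and $(\tilde X,\tilde P)$ be two solutions. For $\alpha>1$ put $(X_\alpha,P_\alpha)=(\tilde X,\tilde P)(\alpha x,\alpha y)$, $\xi=X-X_\alpha$ and $\zeta=P_\alpha-P$. The rescaling multiplies the terms $X(X^2-1)/2$ and $X^2P$ in (\ref{flat}) by $\alpha^2$. Hence
\begin{equation}\label{ineq}
\begin{aligned}
\Delta_+\xi&>\Big(\frac{P^2}{y^2}+\frac{X^2+XX_\alpha+X_\alpha^2-1}{2}\Big)\xi-\frac{X_\alpha(P+P_\alpha)}{y^2}\,\zeta,\\
\beta\Delta_-\zeta&>X_\alpha^2\zeta-(X+X_\alpha)P\,\xi .
\end{aligned}
\end{equation}
There are $0<y_0<y_1$, independent of $\alpha$, such that $\xi,\zeta\le0$ on the strip $y_0\le y\le y_1$ implies $\xi,\zeta\le0$ everywhere. Indeed, for $y\ge y_1$ large the diagonal coefficients in (\ref{ineq}) exceed $1/2$ and the others lie in $[-1/4,0]$, so $\max(\xi,\zeta)$ cannot have a positive supremum there. For $y\le y_0$ let $\bar\xi$ be the supremum of $\max(\xi,0)$. Where $\xi>0$ we have $X_\alpha<X\le Cy$. So $\Delta_-\zeta\ge-Cy\bar\xi$ where $\zeta>0$, and since $\Delta_-y=-1/y$, comparison gives $\zeta\le Cy_0^2\bar\xi y$. At a positive maximum of $\xi$ the first inequality then gives $(P^2/y^2-\frac12)\bar\xi\le Cy_0^2\bar\xi$, which is impossible for small $y_0$. Thus $\bar\xi=0$ and $\zeta\le0$.

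For large $\alpha$ the supremum of $\max(\xi,\zeta)$ over the strip is negative. Suppose that, as $\alpha$ decreases, it reaches zero at some $\alpha>1$. Then $\xi,\zeta\le0$ everywhere and one of them has an interior zero, contradicting (\ref{ineq}). Letting $\alpha\to1$ we get $X\le\tilde X$ and $P\ge\tilde P$, and by symmetry the two solutions agree. In particular the solution is independent of $x$. Comparing it with itself gives $X_y\ge0\ge P_y$.

Next let $(\xi,-\zeta)$ solve the linearization of (\ref{flat}), with $|\xi|+|\zeta|\le C\min(1,y)$. The linearization is (\ref{ineq}) with equality and with $(X_\alpha,P_\alpha)=(X,P)$. The pair $(\xi_0,\zeta_0)=(yX_y,-yP_y)$ solves it with the extra negative terms $X(X^2-1)$ and $-2X^2P$ on the right. Being nonnegative, $\xi_0$ and $\zeta_0$ are therefore positive. For $t>0$ the pair $(\xi,\zeta)-t(\xi_0,\zeta_0)$ obeys the strict inequalities, and for large $t$ it is negative on the strip. Decreasing $t$ to zero as above gives $\xi,\zeta\le0$. The same holds for $-\xi,-\zeta$. We have shown:

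\result{(A)}{The only solution of (\ref{flat}), (\ref{class}) is the $x$-independent Nielsen-Olesen string. The equations linearized about it have no nonzero solution bounded by $C\min(1,y)$.}

\section{Cosmic string on a deformed Schwarzschild-de Sitter black hole}\label{s3}

\subsection{The field equations}

Fix $N$, $\beta$, $\Lambda>0$ and $M>0$ with $9\Lambda M^2<1$. From now on constants $C$ depend only on these, and never on $k$ or $\ep$. We assume
\begin{equation}\label{width}
2N(N+1)\Lambda\ep^2\le1 .
\end{equation}
Let $r_H<r_C$ be the positive zeros of $f=1-2M/r-\Lambda r^2/3$. The coordinate defined by $dx=dr/(r\sqrt f)$ maps $[r_H,r_C]$ onto an interval $[0,L]$. The function $r(x)$ is smooth and even about both ends, with $r''\ne0$ there. Put $V_0=\sqrt f=r'/r$ and $v=V_0'/V_0$. On the rectangle $Q=[0,L]\times[0,\pi]$ we take
\begin{equation}\label{metric}
ds^2=-V^2dt^2+\Omega^2(dx^2+d\theta^2)+W^2d\phi^2,\qquad
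V=V_0e^a,\quad W=re^b\sin\theta,\quad \Omega=re^c .
\end{equation}
The sides $x=0,L$ are the horizons and the sides $\theta=0,\pi$ are the axes. All fields are symmetric under $\theta\to\pi-\theta$. We write
\[
h=(a,b,c),\quad s=a+b,\quad \chi=a-c,\quad \psi=b-c,\quad R=VW .
\]
The Schwarzschild-de Sitter metric is $h=0$. With $\nabla$ now the flat gradient on $Q$, define
\[
D_p=\partial_x^2+\partial_\theta^2+p\Big(\frac{r''}{r'}\partial_x+\cot\theta\,\partial_\theta\Big),\qquad
m_{ij}=X_iX_j+\frac{\beta\ep^2P_iP_j}{W^2}\quad(i,j=x,\theta),
\]
\[
K=\frac{|\nabla X|^2}{\Omega^2},\quad J=\frac{X^2P^2}{W^2},\quad
B=\frac{\beta\ep^2|\nabla P|^2}{\Omega^2W^2},\quad U=\frac{(X^2-1)^2}{4\ep^2}.
\]
The energy density is $\eta^2E$, where $E=K+J+B+U$. The matter equations are
\begin{align}
D_1X+\nabla s\cdot\nabla X&=X\Big(\frac{e^{-2\psi}P^2}{\sin^2\theta}+\frac{\Omega^2(X^2-1)}{2\ep^2}\Big),\label{MX}\\
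D_0P+(v-V_0)P_x-\cot\theta\,P_\theta+\nabla(a-b)\cdot\nabla P&=\frac{\Omega^2X^2P}{\beta\ep^2},\label{MP}
\end{align}
with $X=0$, $P=N$ on the axes and $X,P$ even across the horizons. Einstein's equations are
\begin{gather*}
{\rm Ric}^t{}_t=\Lambda+k(U-B),\qquad {\rm Ric}^\phi{}_\phi=\Lambda+k(2J+B+U),\\
{\rm Ric}_{ij}=\big(\Lambda+k(U-B)\big)\Omega^2\delta_{ij}+2km_{ij}.
\end{gather*}
Here $R\,\Omega^2{\rm Ric}^t{}_t=-\nabla\cdot(W\nabla V)$ and $R\,\Omega^2{\rm Ric}^\phi{}_\phi=-\nabla\cdot(V\nabla W)$, while ${\rm Ric}_{ij}=-\delta_{ij}D_0\ln\Omega-V_{;ij}/V-W_{;ij}/W$. The first two equations and the trace of the third are equivalent to
\begin{align}
D_2s+|\nabla s|^2+2\Lambda r^2(e^{2c}-1)&=-2k\Omega^2(J+U),\label{E1}\\
D_1a+vs_x+\nabla s\cdot\nabla a+\Lambda r^2(e^{2c}-1)&=-k\Omega^2(U-B),\label{E2}\\
D_0c-vb_x-V_0a_x-\cot\theta\,a_\theta-\nabla a\cdot\nabla b&=-k\Omega^2(K-J).\label{E3}
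\end{align}
The $x\theta$ equation is
\begin{equation}\label{C1}
s_{x\theta}+v\chi_\theta+\cot\theta\,\psi_x-V_0(a+c)_\theta+a_xa_\theta+b_xb_\theta-c_\theta s_x-c_xs_\theta+2km_{x\theta}=0 .
\end{equation}
Two further combinations will be useful. With $\cD=\partial_x^2-v\partial_x+\partial_\theta^2+\cot\theta\,\partial_\theta$, the equation for ${\rm Ric}^x{}_x-{\rm Ric}^t{}_t$ is
\begin{equation}\label{C2}
\cD\chi=s_{xx}-vs_x-s_\theta\chi_\theta-a_x(2V_0+b_x+c_x)+(V_0+b_x)\psi_x+2km_{xx}.
\end{equation}
The $\theta\theta$ component of the Einstein tensor gives
\begin{equation}\label{C3}
a_\theta(2\cot\theta+s_\theta+b_\theta)=\chi_\theta(\cot\theta+s_\theta)-\mathcal T+k(2m_{\theta\theta}-\Omega^2E),
\end{equation}
where $\mathcal T=V_{xx}/V+W_{xx}/W+V_xW_x/R-\Omega_xR_x/(\Omega R)+\Lambda\Omega^2$. Note that $\mathcal T$ contains no $\theta$-derivatives and vanishes for $h=0$.

For $j=1,2$ let $\cB_j$ be the space of $h\in C^{j,1/2}(Q)$ with
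\[
h_x=0\ \text{ on the horizons},\qquad a_\theta=b_\theta=0,\ \ c=b\ \text{ on the axes},\qquad \int_Qa=0 .
\]
The condition $c=b$ excludes a conical singularity, and the last condition normalizes $t$.

The singular coefficients above are those of polar coordinates. If we regard $\pi x/L$ and $\theta$ as polar angles on $S^{p+1}\times S^{p+1}$, then $D_p$ is a Laplacian plus a smooth first order term. H\"older norms of even functions on $Q$ are equivalent to those of their lifts. Elliptic theory is always applied on these lifts. For $p=1$ the azimuth about an axis is $\phi$, and the azimuth about a horizon is called $\vartheta$.

Finally put $y=\sin\theta/\ep$ and $d=(\sin^2\theta+\ep^2)^{1/2}$. A norm \emph{on the scale $l$} at $q\in Q$ is the norm on the part of $Q$ within $l/2$ of $q$, after dividing lengths by $l$. We define
\[
|u|_{j,\nu}=\sup_{q\in Q}\ d(q)^{-\nu}\,\big(\text{$C^{j,1/2}$ norm of $u$ at $q$ on the scale $d(q)$}\big).
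\]
Weights $\nu$ add in products. Differentiation lowers $j$ and $\nu$ by one. So does division by $\sin\theta$ of a function vanishing on the axes, or by $r'$ of a function vanishing on the horizons.

\subsection{The string in a given metric}\label{s32}

Let $h\in\cB_1$ with $|h|_{1,0}$ smaller than a fixed small constant. Then $|\nabla h|\le C/d$ and $|\psi|\le Cy$. Let $X$ be any continuous function with $0\le X\le1$. We solve the matter equations one at a time, on the regions $\sin\theta>\varrho$ with the axis values as Dirichlet data, and let $\varrho\to0$.

Equation (\ref{MP}) is linear in $P$, with subsolution $0$ and supersolution $N$. For small $y$ the operator on its left sends $y^{3/2}$ to a function below $-\frac12\ep^{-2}y^{-1/2}$. We thus obtain a solution $P[h,X]$ with $0\le N-P\le\min(N,Cy^{3/2})$. It is unique by the maximum principle.

Now insert this $P$ in (\ref{MX}). The constant $1$ is a supersolution. To find a subsolution, consider for $h=0$ the quotient
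\[
\frac{\int_Q r'\sin\theta\,\big(|\nabla u|^2+N^2u^2/\sin^2\theta\big)}{\int_Q r'\sin\theta\; r^2u^2}.
\]
For $u=\sin^N\theta$ it equals $3N(N+1)/(r_H^2+r_Hr_C+r_C^2)=N(N+1)\Lambda$. This $u$ is not an eigenfunction, because $r$ is not constant. So the infimum is strictly below $N(N+1)\Lambda$, which is at most $1/(2\ep^2)$ by (\ref{width}). The gap persists for small $\sup|h|$ and for functions supported in a fixed region away from the axes. Since $P\le N$, a fixed small multiple of the first Dirichlet eigenfunction of that region is a subsolution. We obtain a solution $\hat X[h,X]$ with $0<\hat X\le1$ off the axes.

Near an axis the bracket in (\ref{MX}) is at least $\ep^{-2}(y^{-2}-Cy^{-1})$. Since
\[
(\partial_y^2+y^{-1}\partial_y-y^{-2})(y-\alpha y^2)=-3\alpha ,
\]
the function $4\alpha(y-\alpha y^2)$ is a supersolution on $y\le1/(2\alpha)$ for a fixed large $\alpha$. Hence $\hat X\le Cy$. The positive solution is unique. For the maximum of two solutions is a subsolution, so there is a solution above both, and for an ordered pair Green's identity gives $\int R\,\Omega^2X_1X_2(X_1^2-X_2^2)=0$.

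The function $\hat Xe^{iN\phi}$ now obeys an elliptic equation on $S^2\times S^2$ with bounded coefficients and bounded right side, because $\hat X(e^{-2\psi}P^2-N^2)/y^2$ is bounded. The same is true of $\ep Ye^{i\phi}$, where $Y=(N-P[h,\hat X])/\sin\theta$, because
\[
(\partial_\theta^2-\cot\theta\,\partial_\theta)(Y\sin\theta)=\sin\theta\,(\partial_\theta^2+\cot\theta\,\partial_\theta-\sin^{-2}\theta)Y
\]
and $\cot\theta\,\partial_\phi$ is a bounded vector field. By the above bounds and interior gradient estimates both are weak solutions across the axes. So $\hat X$ and $\ep Y$ vanish on the axes and are bounded in $C^{1,3/4}$ on the scale $\ep$. By compactness, uniqueness and the lower bound given by the subsolution, they depend continuously in $C^{1,1/2}$ on $(h,X)$.

Suppose finally that $\hat X=X$, so that both matter equations hold. Take a large constant $\alpha$ and a ball of radius $\alpha\ep$ in $S^2\times S^2$, centred where $y\ge C\alpha$, with coordinates $z$ scaled to the unit ball. The function $w=(1-|z|^2)^2$ satisfies $(D_1+\nabla s\cdot\nabla)w\ge-Cw/(\alpha\ep)^2$. So $tw$ is a strict subsolution of (\ref{MX}) in the ball for $0<t\le\frac12$. As $t$ increases from zero it cannot touch $X$, whence $X\ge\frac12$ at the centre. For large $y$, therefore, $P$ and $1-X$ obey linear equations with mass terms at least $1/(C\ep^2)$, the second with a source $O(P^2/\ep^2)$. Comparison with $Ce^{-y/C}$ and interior estimates give their decay. To summarize:

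\result{(B)}{The map $(h,X)\mapsto(\hat X,Y)$ is continuous into $C^{1,1/2}(Q)$, with bounded range for each $\ep$. If $\hat X=X$, then (\ref{class}) holds, and $K,J,B,U,m_{ij}$ are $O(\ep^{-2}e^{-y/C})$ in $C^{0,1/2}$ on the scale $\ep$.}

\subsection{The remaining Einstein equations}

The linearization of (\ref{E1})--(\ref{E3}) is not onto. We therefore add a term $\tau r$, with $\tau$ an unknown constant, to the right side of (\ref{E3}). Suppose $h\in\cB_2$ solves this modified system, with matter fields solving (\ref{MX}), (\ref{MP}) as in (B).

In the interior of $Q$ the fields are smooth and $S_{ab}=G_{ab}+\Lambda g_{ab}-8\pi GT_{ab}$ has zero divergence. The equations imposed say that $S_{xx}+S_{\theta\theta}=0$ and $S^t{}_t=S^\phi{}_\phi=\tau r/\Omega^2$. For $q_1=RS_{xx}$ and $q_2=RS_{x\theta}$ the divergence identity becomes
\begin{equation}\label{CR}
\partial_xq_1+\partial_\theta q_2=\tau rR_x,\qquad \partial_xq_2-\partial_\theta q_1=\tau rR_\theta .
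\end{equation}
Now $-S_{x\theta}$ is the left side of (\ref{C1}), and
\[
-2S_{xx}=\frac{V_{xx}-V_{\theta\theta}}V+\frac{W_{xx}-W_{\theta\theta}}W-\frac{2(\Omega_xR_x-\Omega_\theta R_\theta)}{\Omega R}+2k(m_{xx}-m_{\theta\theta}).
\]
By the boundary conditions, $S_{x\theta}+v\chi_\theta$ and $S_{xx}+c_\theta\cot\theta$ are bounded. So $q_1,q_2$ are continuous on $Q$, with $q_1=0$ on the horizons and $q_2=0$ on the axes. Integrating the first of (\ref{CR}) gives $\tau\int_Qr'R=0$, and hence $\tau=0$.

Then $(q_1-iq_2)^2$ is holomorphic, real on the boundary and zero at the corners. So it vanishes, and all of Einstein's equations hold. The boundary values of $q_1,q_2$ now give $c_\theta=0$ on the axes and $\chi_\theta=0$ on the horizons.

Thus $h$ is even across all four sides and $\psi=O(\sin^2\theta)$. If $h\in C^{j,1/2}$ with $j\ge2$, the matter equations give $Xe^{iN\phi},Ye^{i\phi}\in C^{j,1/2}$. Then (\ref{E1}), (\ref{E2}), (\ref{E3}), in this order, give $h\in C^{j+1,1/2}$. So the metric, $\Phi$ and $A$ are smooth on the axes. At $x=0$ we have $V^2/\Omega^2=\kappa^2x^2(1+x^2u)$, with $\kappa>0$ constant and $u$ smooth in $(x^2,\theta)$. The solution is therefore smooth in the Kruskal coordinates $xe^{\pm\kappa t}$, and likewise at $x=L$.

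\result{(C)}{Any such solution of the modified system has $\tau=0$ and solves all the field equations. It is smooth on the axes and on both horizons, and $\chi$ is constant on each horizon.}

\subsection{The linearized vacuum equations}

The linearization of the left sides of (\ref{E1})--(\ref{E3}) at $h=0$ is
\[
\cL h=\big(D_2s+4\Lambda r^2c,\ \ D_1a+vs_x+2\Lambda r^2c,\ \ D_0c-vb_x-V_0a_x-\cot\theta\,a_\theta\big).
\]
Drop the condition $\int a=0$ for a moment. Up to a compact operator $\cL h$ is
\[
\big((D_2-1)s,\ (D_1-1)a+vs_x,\ D_0c-vb_x-\cot\theta\,a_\theta\big),
\]
which is inverted by solving for $s$, then for $a$, and then a Dirichlet problem for $c$. So $\cL$ has index zero. Restoring the condition and adding the unknown $\tau$ preserves the index.

Suppose $\cL h=\tau(0,0,r)$ with $h\in\cB_2$. The argument for (C), applied to the linearized Bianchi identity, shows that $\tau=0$ and that $h$ is a smooth even solution of all the linearized vacuum equations. Define a smooth even function $\Gamma$ by
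\[
\Gamma_\theta=-\sin\theta\int_{\pi/2}^\theta\frac{\psi}{\sin\theta}\,d\theta,\qquad \Gamma(x,\pi/2)=0 .
\]
Subtract from the perturbation the Lie derivative of the background along $\Gamma_\theta\partial_\theta-\Gamma_x\partial_x$. The result is diagonal and its angular part is pure trace, so it is in the Regge-Wheeler gauge~\cite{RW}. Only even multipoles $\ell$ occur. Let $2H_0,2H_2,2H_3$ be the amplitudes of the relative changes of $g_{tt}$, $g_{xx}$ and the angular metric. They are smooth functions of $x\in[0,L]$. For $\ell\ge2$ the tracefree angular equation, the $x\theta$ equation and the $tt$ equation read
\begin{gather*}
H_2=-H_0,\qquad H_3'+H_0'+2vH_0=0,\\
H_0''+V_0H_0'+v(2H_0+2H_3-H_2)'+2\Lambda r^2H_2=\ell(\ell+1)H_0 .
\end{gather*}
Since $v$ has poles at the horizons, the second equation gives $H_0(0)=H_0(L)=0$. Elimination gives
\[
H_0''+(v+V_0)H_0'=\big(4v^2+2\Lambda r^2+\ell(\ell+1)\big)H_0 .
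\]
So $H_0=H_2=0$ by the maximum principle, and $H_3$ is constant. The scalar curvature of a static slice then changes with amplitude $2(\ell(\ell+1)-2)H_3/r^2$. It must remain $2\Lambda$, so $H_3=0$.

The transformed perturbation is thus spherically symmetric. The difference of its $xx$ and $\theta\theta$ components is $2r^2D_0\Gamma$. So $\Gamma_\theta$ is harmonic, doubly periodic and zero on the axes. Hence $\Gamma=0$, $b=c$, and $h$ depends only on $x$.

The scalar curvature condition is now the linearization of $2\Omega\Omega''-\Omega'^2=\Omega^2-\Lambda\Omega^4$. Its solutions which are even at $x=0$ are the multiples of $\partial_Mr(x;M)$. The derivative of this function at $x=L$ is $-r''(L)\,dL/dM$. Putting $M/r=\frac13+z$ we find
\[
L=\int\frac{dz}{\sqrt{(1-9\Lambda M^2)/27-z^2-2z^3}}=\pi\,{}_2F_1\big(\tfrac16,\tfrac56;1;1-9\Lambda M^2\big),
\]
where the integral is between the roots adjacent to $0$, and the series follows by Lagrange inversion of $z\sqrt{1+2z}$. All its coefficients are positive, so $dL/dM<0$. The condition $c'(L)=0$ therefore forces $c=0$. Then $D_2s=0$, so $a=s$ is constant, and hence zero.

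\result{(D)}{The map $(h,\tau)\mapsto\cL h-\tau(0,0,r)$ is an isomorphism from $\cB_2\times\mathbb R$ onto the equatorially symmetric triples in $C^{0,1/2}(Q)$.}

\section{Self gravitating string of finite width}\label{s4}

Consider a solution as in (C) for which $n=|h|_{1,0}+k$ is small. We shall prove that $|h|_{1,0}\le Ck$, and then deduce existence. The case $k=0$ is included, and the matter fields play no role in it.

Schauder estimates on the scale $d$ for (\ref{E1}), (\ref{E2}), (\ref{E3}) in turn, with (B) and interpolation, give
\begin{equation}\label{sch}
|h|_{2,0}\le C\big(\sup|h|+k+|h|_{1,0}^2\big)\le Cn .
\end{equation}
The equations for $Xe^{iN\phi}$ and $Ye^{i\phi}$ then have H\"older coefficients. So $\nabla X$ and $\ep\nabla P/W$ are $O(\ep^{-1}e^{-y/C})$ in $C^{1,1/2}$ on the scale $\ep$. The bound (\ref{sch}) still allows $|\nabla h|\sim n/d$, whose integral is logarithmic. This is what we must improve.

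\subsection{Variation along the string}

Let $\cA=|h_x|_{1,-1/2}$. We claim that
\begin{equation}\label{tang}
\cA+|\nabla\chi|_{1,-1/2}\le Cn .
\end{equation}
In any region where $d$ is bounded below by a fixed constant this follows from (\ref{sch}). So we may assume that $\ep$ is small and work near $\theta=0$.

\emph{The matter fields.} Let $Z=\sup(|X_x|+|P_x|+\ep|Y_x|)$, and differentiate (\ref{MX}), (\ref{MP}) with respect to $x$. We get a linear elliptic system for $X_xe^{iN\phi}$ and $\ep Y_xe^{i\phi}$ (for $X_x$ and $P_x$ where $y\ge1$), with coefficients bounded on the scale $\ep$. Near a horizon we include a factor $e^{i\vartheta}$, which absorbs the double poles of $(r''/r')'$ and $v'$. The inhomogeneous terms come from $r'$, $h_x$ and $\nabla h_x$, and on the scale $\ep$ they are $O(1+\cA\ep^{-1/2})$. For the term $\psi_xXP^2/\sin^2\theta$ we use here that both $\psi_x$ and $X$ vanish on the axis. Hence $X_x,P_x,\ep Y_x$ are $O(Z+1+\cA\ep^{-1/2})$ in $C^{1,3/4}$ on the scale $\ep$.

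For small $n$ and $\ep$ we have
\begin{equation}\label{Z}
Z\le C(1+\cA\ep^{-1/2}).
\end{equation}
Otherwise there is a sequence of solutions with $n,\ep\to0$ and $Z/(1+\cA\ep^{-1/2})\to\infty$. Divide $(X_x,P_x)$ by $Z$, and magnify by $r/\ep$ about a point where $Z$ is attained. If $y$ stays bounded at these points, a subsequence of $(X,P)$ converges to a solution of (\ref{flat}), (\ref{class}). Here $p=2$ if a horizon stays at bounded distance, and $p=1$ otherwise. The normalized derivatives, multiplied by $\cos\vartheta$ if $p=2$, converge to a nonzero solution of the linearized equations bounded by $C\min(1,y)$. This contradicts (A). If $y\to\infty$ we get instead a nonzero bounded entire solution of $\Delta\xi=\xi$, $\beta\Delta\zeta=\zeta$, which is also impossible.

Each term of $m_{xx}$, $m_{x\theta}$ and $(J+U)_x$ is an $x$-derivative multiplied by an exponentially decaying factor. So (\ref{Z}) gives
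\begin{equation}\label{mx}
|m_{xx}|_{1,-3/2}+|m_{x\theta}|_{1,-3/2}+|(J+U)_x|_{0,-5/2}\le C(1+\cA).
\end{equation}

\emph{The function $s$.} Equation (\ref{E1}) can be written as
\begin{equation}\label{es}
D_2e^s=F,\qquad F=-2e^s\big(\Lambda r^2(e^{2c}-1)+k\Omega^2(J+U)\big).
\end{equation}
So $u=\partial_xe^s$ vanishes on the horizons and obeys $D_2u+2(r''/r')'u=F_x$, where $|F_x|_{0,-5/2}\le Cn(1+\cA)$. The coefficient $(r''/r')'$ is bounded above, and
\[
D_2d^{-1/2}\le-\tfrac14d^{-5/2}\cos^2\theta+\tfrac12d^{-1/2}.
\]
For small $d$ we can therefore use $d^{-1/2}$ as a barrier, and $|u|\le Cn(1+\cA)d^{-1/2}$. Schauder estimates for the corresponding components of the gradient of $e^s$ on $S^3\times S^3$ give
\begin{equation}\label{sx}
|s_x|_{2,-1/2}\le Cn(1+\cA).
\end{equation}

\emph{The function $\chi$.} Let $I=n+|\cD\chi|_{1,-3/2}$. Near the corner $x=\theta=0$ put $u=\chi-\chi(0,0)$, which vanishes on the horizon by (C). Let $\rho^2=x^2+\theta^2$ and
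\[
w=x^{1/2}+\rho^{1/2}-\theta^{1/2}\ \ge\ x^{1/2}.
\]
Since $v=1/x+O(x)$, on a small fixed quarter disc we have
\[
\cD w=-\tfrac34x^{-3/2}+\tfrac14\rho^{-3/2}-\tfrac14\theta^{-3/2}+O(1)\le-\tfrac18\theta^{-3/2}.
\]
On its arc $|u|\le Cnw$. The functions $\pm u-CIw$ have no maximum on the axis, where their $\theta$-derivative is $+\infty$. Hence $|u|\le CIw\le CI\rho^{1/2}$. The other corners are treated alike.

Next take a ball centred on the axis, whose radius is half its distance from the nearer horizon. On it $\cD$ is a three dimensional Laplacian plus a first order term bounded on that scale. The integral of $|\cD\chi|\le CI\theta^{-3/2}$ over any ball of radius $l$ is at most $CIl^{3/2}$. Morrey's estimate for the Newtonian potential, with the bound just found for $u$, bounds the $C^{0,1/2}$ seminorm of $\chi$ on the half-size ball by $CI$.

Together these bounds show that the oscillation of $\chi$ on the scale $d$ is everywhere at most $CId^{1/2}$. Schauder estimates now give
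\begin{equation}\label{chi}
|\nabla\chi|_{1,-1/2}+|v\chi_\theta|_{1,-3/2}\le CI .
\end{equation}
At the horizon $x=0$ we apply them to $x^{-1}ue^{i\vartheta}$. This function obeys a regular elliptic equation on the four dimensional lift, with source $x^{-1}(\cD\chi)e^{i\vartheta}$, and its local $L^1$ norm is controlled by $\sup|u|$. Note that $\cD\chi=O(x^2)$ there, since $\chi$ is smooth, even, and constant on the horizon.

By (\ref{C2}), (\ref{mx}) and (\ref{sx}),
\[
I\le Cn(1+\cA)+Cn|\nabla\chi|_{1,-1/2}.
\]
For small $n$ the last term is absorbed by means of (\ref{chi}), so $I\le Cn(1+\cA)$.

\emph{The function $\psi$.} Multiply (\ref{C1}) by $\tan\theta$, and use (\ref{sch}), (\ref{mx}), (\ref{sx}) and (\ref{chi}). This gives $|\psi_x|_{1,-1/2}\le Cn(1+\cA)$. Since $a,b,c$ are linear combinations of $s,\chi,\psi$, we have $\cA\le Cn(1+\cA)$. As $\cA$ is finite, (\ref{tang}) follows for small $n$.

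\subsection{Variation across the string}

Move the $x$-derivatives in (\ref{es}) to the right. By (\ref{tang}) and (B),
\[
\big|\partial_\theta(\sin^2\theta\,\partial_\theta e^s)\big|\le C\sin^2\theta\,\big(nd^{-3/2}+k\ep^{-2}e^{-y/C}\big),
\]
and integration from the axis bounds $s_\theta$. Also $|\mathcal T|\le Cnd^{-3/2}$ by (\ref{tang}), so (\ref{C3}) bounds $a_\theta$ for $\theta\le\pi/4$. With the bound on $\chi_\theta$ we arrive at
\begin{equation}\label{grad}
|\nabla h|\le C\Big(\frac n{d^{1/2}}+\frac{k\ep}{d^2}\Big).
\end{equation}
The integral of the right side over $\theta$ is bounded independently of $\ep$.

Suppose now that there were solutions $h_j\ne0$, with any widths obeying (\ref{width}), such that $|h_j|_{1,0}\to0$ and $k_j/|h_j|_{1,0}\to0$. Put $\bar h_j=h_j/|h_j|_{1,0}$. By (\ref{sch}) a subsequence converges in $C^2$ away from the axes to a solution $\bar h$ of $\cL\bar h=0$. By (\ref{grad}), $\bar h\in C^{0,1/2}(Q)$ and
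\[
|\bar h_j(x,\theta)-\bar h_j(x,0)|\le C\theta^{1/2}+o(1).
\]
So the convergence is uniform on $Q$. In particular $\bar c=\bar b$ on the axes and $\int\bar a=0$.

In the lifts for $D_2$ and $D_1$ the axes have codimension three and two, so they are removable for bounded solutions. Hence $\bar s$ and then $\bar a$ lie in $C^{2,1/2}$ on their lifts. The Dirichlet problem for $\bar c$ then gives $\bar h\in\cB_2$. By (D), $\bar h=0$, that is, $\sup|h_j|=o(|h_j|_{1,0})$. This contradicts the first inequality in (\ref{sch}). We conclude:

\result{(E)}{There are $\sigma>0$ and $C_0$, independent of $\ep$, such that every solution with $|h|_{1,0}\le\sigma$ and $0\le k\le\sigma$ has $|h|_{1,0}\le C_0k$. It obeys (\ref{sch}), (\ref{tang}) and (\ref{grad}) with $n$ replaced by $k$.}

\subsection{Existence}

Fix $\ep$ obeying (\ref{width}). Take $\sigma$ small enough for (B) and (E), and choose $0<k_0\le\sigma$ with $C_0k_0<\sigma$. Write (\ref{E1})--(\ref{E3}) as $\cL h=\cN(h)+k\,\mathcal S(h,X,P)$, where $\cN:\cB_1\to C^{0,1/2}$ vanishes to second order at $h=0$. Let
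\[
\mathcal O=\{(h,X)\in\cB_1\times C(Q):\ |h|_{1,0}<\sigma,\ \sup|X|<2\}.
\]
On its closure define $T_k(h,X)=(\hat h,\hat X)$ as follows. Truncate $X$ to the interval $[0,1]$ and form $\hat X$ as in Sec.~\ref{s32}. Then use (D) to solve
\[
\cL\hat h-\tau(0,0,r)=\cN(h)+k\,\mathcal S\big(h,\hat X,P[h,\hat X]\big).
\]
By (B) and (D), $T_k$ is compact and jointly continuous in $(k,h,X)$. By (C) its fixed points are smooth solutions of all the field equations, with $0<X\le1$ off the axes. By (E) there is no fixed point on $\partial\mathcal O$ for $0\le k\le k_0$. So the Leray-Schauder degree of $1-T_k$ on $\mathcal O$ does not depend on $k$.

At $k=0$ we deform further through $(\hat h,t\hat X)$, $0\le t\le1$. At a fixed point $h$ solves the vacuum equations, so $h=0$ by (E), and again none lies on $\partial\mathcal O$. At $t=0$ the only fixed point is the origin, where the map has zero derivative. The degree is therefore one, and a solution exists for every $k\le k_0$. The number $k_0$ does not depend on $\ep$.

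\section{Thin string and angle deficit}\label{s5}

We now fix $k\le k_0$, decreasing $k_0$ if necessary, and take any sequence of these solutions with $\ep\to0$.

\emph{The exterior.} Away from the axes the matter terms vanish exponentially fast. So a subsequence of $h$ converges smoothly there to a vacuum solution $h^*$. By (E), $|h^*|\le Ck$ and $|\nabla h^*|\le Ck\sin^{-1/2}\theta$, so $h^*$ is $O(k)$ in $C^{0,1/2}(Q)$. Removing the singularities in (\ref{es}) and (\ref{E2}) as before, we find that $s^*$ and $a^*$ are even and $O(k)$ in $C^{2,1/2}$. Equation (\ref{C1}) then gives $\psi^*_x=O(\theta^{1/2})$, locally uniformly in $0<x<L$. So $\psi^*$ has a constant value on the axes, which we call $\ln\delta$.

The vacuum equations are unchanged when a constant is added to $b$. Hence $\tilde h=(a^*,b^*-\ln\delta,c^*)$ solves $\cL\tilde h=\cN(\tilde h)$, with $\tilde c=\tilde b$ on the axes. By the Dirichlet problem (\ref{E3}) it lies in $\cB_2$ and has norm $O(k)$. But (D) gives $\|\tilde h\|\le C\|\tilde h\|^2$, so $\tilde h=0$. Thus $h^*=(0,\ln\delta,0)$.

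\emph{The core.} Fix $0<x_0<L$ and magnify about $(x_0,0)$ by $\Omega(x_0,0)/\ep$. By (\ref{tang}) and (\ref{Z}), the magnified $x$-derivatives of all the fields, and the magnified gradient of $\chi$, are $O(\ep^{1/2})$. Also $\Lambda\ep^2\to0$. After rescaling $t$, a further subsequence therefore converges to a free, boost invariant, self gravitating string with $\Lambda=0$,
\begin{equation}\label{free}
ds^2=e^{2c(y)}(-dt^2+dx^2+dy^2)+e^{2b(y)}y^2d\phi^2,\qquad b(0)=c(0)=0 .
\end{equation}
It obeys (\ref{class}), and $|b_y|+|c_y|\le Ck(1+y)^{-2}$ by (\ref{grad}). Again by (\ref{grad}), $\psi(x_0,\theta)$ changes by at most $Ck(\theta_1^{1/2}+1/y_1)$ between $\theta=y_1\ep$ and $\theta=\theta_1$. Letting $\ep\to0$, and then $y_1\to\infty$ and $\theta_1\to0$, we find that $\ln\delta=(b-c)(\infty)$ in (\ref{free}).

For small $k$ only one free string obeys these bounds. Indeed, with $s=b+c$, equations (\ref{es}) and (\ref{C3}) become
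\[
\big(y^2(e^s)_y\big)_y=-2ky^2e^{s+2c}(J+U),\qquad c_y\,(2/y+s_y+b_y)=k(2m_{yy}-e^{2c}E).
\]
Given two solutions, let $Z_1$ be the supremum of $(1+y)^2$ times the differences of $b_y$ and $c_y$. Let $Z_2$ be the $C^1$ norm of the differences of $X$, $P$ and $(N-P)/y$. The displayed equations give $Z_1\le Ck(Z_1+Z_2)$. The differences of the matter fields obey a linear system with source $O(Z_1)$, which tends to the linearization of (\ref{flat}) as $k\to0$. The argument for (\ref{Z}) therefore gives $Z_2\le CZ_1$, and so $Z_1=Z_2=0$. It follows that $\delta$ does not depend on the subsequence, nor on $M$ or $\Lambda$.

To evaluate $\delta$, let $\varrho$ be the proper distance from the axis in (\ref{free}), denote $d/d\varrho$ by a dot, and put $W=ye^b$. The $tt$ component of Einstein's equations is
\[
\frac{d}{d\varrho}\big(\dot W+W\dot c\big)+W\dot c^{\,2}=-kEW .
\]
The bracket equals $1$ on the axis and tends to $\delta$ at infinity. The mass per unit length is $\mu=2\pi\eta^2\int EW\,d\varrho$. Integration gives Garfinkle's relation for the free string~\cite{Garfinkle},
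\begin{equation}\label{delta}
\delta=1-4G\mu-\int_0^\infty W\dot c^{\,2}\,d\varrho=1-4G\mu-O(k^2).
\end{equation}
By (A), $\mu/\eta^2$ tends to its flat space value as $k\to0$. We have now proved the following.

\result{Theorem.}{Let $\Lambda>0$ and $M>0$ with $9\Lambda M^2<1$. Let $N\ge1$ be an integer and let $\beta=\lambda/2e^2>0$. There are $k_0>0$ and $C$, depending only on these four numbers, with the following properties.

(i) Whenever $0<8\pi G\eta^2\le k_0$ and $\lambda\eta^2\ge2N(N+1)\Lambda$, the Einstein-Abelian Higgs equations have a static solution of the form (\ref{metric}). It is smooth in the whole region between two non-degenerate Killing horizons, including the horizons and the axes. The Higgs field vanishes exactly on the two axes, which run from one horizon to the other, and its phase is $N\phi$. With $\ep=1/(\sqrt\lambda\,\eta)$,
\[
|a|+|b|+|c|\le CG\eta^2,\qquad 0\le1-X+P\le Ce^{-\sin\theta/(C\ep)}.
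\]

(ii) As $\ep\to0$ with $G\eta^2$ and $\beta$ fixed, these solutions converge smoothly away from the axes to
\[
ds^2=-\Big(1-\frac{2M}r-\frac{\Lambda r^2}3\Big)dt^2+\Big(1-\frac{2M}r-\frac{\Lambda r^2}3\Big)^{-1}dr^2+r^2d\theta^2+\delta^2r^2\sin^2\theta\,d\phi^2 .
\]
Here $\delta$ is given by (\ref{delta}). It is the cone parameter of the free self gravitating string with $\Lambda=0$ and the same $N$, $\beta$ and $G\eta^2$.}

To first order in $G\mu$, part (ii) confirms the $R_0\to0$ limit of the metric proposed in~\cite{BL2}. At finite width, part (i) shows that the whole deformation of the metric is $O(G\eta^2)$. The term $\Lambda R_0^2/2$ of~\cite{BL2}, which would survive at $G=0$, is therefore not part of the angle deficit of these solutions. The proof gives no numerical value for $k_0$. It does not address dynamical stability, or the limits $\Lambda M^2\to0$ and $9\Lambda M^2\to1$.

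\begin{thebibliography}{99}
\bibitem{NO} H.~B.~Nielsen and P.~Olesen, Nucl. Phys. B {\bf 61}, 45 (1973).
\bibitem{Garfinkle} D.~Garfinkle, Phys. Rev. D {\bf 32}, 1323 (1985).
\bibitem{AFV} M.~Aryal, L.~H.~Ford and A.~Vilenkin, Phys. Rev. D {\bf 34}, 2263 (1986).
\bibitem{AGK} A.~Ach\'ucarro, R.~Gregory and K.~Kuijken, Phys. Rev. D {\bf 52}, 5729 (1995).
\bibitem{DGM} M.~H.~Dehghani, A.~M.~Ghezelbash and R.~B.~Mann, arXiv:hep-th/0107224.
\bibitem{GKW} R.~Gregory, D.~Kubiz\v n\'ak and D.~Wills, arXiv:1303.0519; R.~Gregory, P.~C.~Gustainis, D.~Kubiz\v n\'ak, R.~B.~Mann and D.~Wills, arXiv:1405.6507.
\bibitem{Yang} Y.~Yang, Commun. Math. Phys. {\bf 170}, 541 (1995); L.~\'Alvarez-C\'onsul, M.~Garcia-Fernandez, O.~Garc\'ia-Prada and V.~P.~Pingali, arXiv:1606.07699.
\bibitem{GM} A.~M.~Ghezelbash and R.~B.~Mann, Phys. Lett. B {\bf 537}, 329 (2002).
\bibitem{BH} Y.~Brihaye and B.~Hartmann, arXiv:0806.0536.
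\bibitem{BL1} S.~Bhattacharya and A.~Lahiri, \emph{Effect of a positive cosmological constant on cosmic strings}, arXiv:0807.0543.
\bibitem{BL2} S.~Bhattacharya and A.~Lahiri, \emph{Cosmic strings with positive $\Lambda$}, arXiv:1003.0295.
\bibitem{GT} R.~Geroch and J.~Traschen, Phys. Rev. D {\bf 36}, 1017 (1987).
\bibitem{Wiseman} T.~Wiseman, arXiv:hep-th/0209051.
\bibitem{Kodama} H.~Kodama, arXiv:hep-th/0403239.
\bibitem{recent} P.~G.~LeFloch and L.~Rozoy, arXiv:2611.31019; see also \emph{Static systems with many black holes and positive cosmological constant}, arXiv:2612.13691, Theorem 4.2.
\bibitem{GS} S.~Gustafson and I.~M.~Sigal, Commun. Math. Phys. {\bf 212}, 257 (2000).
\bibitem{BN} H.~Berestycki and L.~Nirenberg, Bol. Soc. Brasil. Mat. {\bf 22}, 1 (1991).
\bibitem{GTr} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, 1983).
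\bibitem{RW} T.~Regge and J.~A.~Wheeler, Phys. Rev. {\bf 108}, 1063 (1957).
\end{thebibliography}

\end{document}
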